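\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\walpha}{\widehat{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Harbourne--Huneke containments via Frobenius roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a homogeneous radical ideal of big height $h\ge 2$ in a polynomial ring with homogeneous maximal ideal $\m$. Bisui, H\`a, and Mahato proved in characteristic zero that $I^{((h+s-1)r)}\subseteq \m^r(I^{(s)})^r$, and asked whether the same is true in characteristic $p$. Over a perfect field, we show that the containment holds once $\lceil r/p\rceil$ is added to the symbolic exponent. We also show that it holds unchanged when $r\le h$ or $p>r(\walpha(I)-1)$, where $\walpha(I)$ is the Waldschmidt constant.

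For an arbitrary ideal of fat points in the plane in characteristic $p$, we obtain $I^{(2r+\lceil r/p\rceil)}\subseteq\m^rI^r$ and $I^{(2r)}\subseteq \m^{\lfloor r/2\rfloor+1}I^r$ for all $r$. The Harbourne--Huneke conjecture predicts $I^{(2r)}\subseteq\m^rI^r$. We prove this when $r\le2$, and for $n$ points when $p>r(\sqrt n-1)$, but not in general.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $I$ be a homogeneous radical ideal in $S=\kk[x_0,\ldots,x_N]$, and let $\m=(x_0,\ldots,x_N)$. The symbolic power $I^{(s)}$ consists of the polynomials that vanish to order $s$ at every minimal prime of $I$. By theorems of Ein, Lazarsfeld, and Smith~\cite{ELS01} and Hochster and Huneke~\cite{HoHu02}, a polynomial that vanishes to high order is a sum of products of polynomials that vanish to lower order. Specifically, if $I$ has big height $h$, then $I^{((h+s-1)r)}\subseteq (I^{(s)})^r$ for all $r,s\ge1$.

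Harbourne and Huneke asked how deep in $\m$ the coefficients of such a sum can be taken. They conjecture in~\cite[Conjecture~2.1]{HaHu13} that
\begin{equation}\label{eq:HH}
I^{(Nr)}\subseteq \m^{r(N-1)}I^r
\end{equation}
for every ideal $I$ of fat points in $\PP^N$. One motivation is that~\eqref{eq:HH} implies Chudnovsky's lower bound on the \textit{Waldschmidt constant}
\[
\walpha(I)=\lim_{s\to\infty}\frac{\alpha(I^{(s)})}{s},
\]
where $\alpha$ denotes the least degree of a nonzero form in an ideal. That bound, together with Demailly's refinement of it, was recently proved by H\`a and Sivakumar~\cite{HS26} in characteristic zero and by Pokora and Szemberg~\cite{PS26} in every positive characteristic; see also~\cite{DH26}. Much less is known about the containment itself. Malara~\cite{M26} has completed the proof of~\eqref{eq:HH} for general points. Analogous containments hold for squarefree monomial ideals~\cite{CEHH17}, star configurations, and generic determinantal ideals~\cite{BGHN22}.

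For arbitrary homogeneous radical ideals of big height $h\ge2$, Bisui, H\`a, and Mahato prove in~\cite[Theorem~1.5]{BHM26} that
\begin{equation}\label{eq:BHM}
I^{((h+s-1)r)}\subseteq \m^r(I^{(s)})^r
\end{equation}
in characteristic zero. This is a containment version of an inequality of Esnault and Viehweg~\cite{EV83}, and for points in the plane it gives~\eqref{eq:HH}. They ask whether~\eqref{eq:BHM} holds in positive characteristic. In that setting, results of Hochster and Huneke~\cite{HoHu07} and of Takagi and Yoshida~\cite{TY08} supply a single factor of $\m$ when the symbolic exponent is raised by one.

The proof of~\eqref{eq:BHM} rests on Nadel vanishing. This shows that the multiplier ideal of a $\mathbb{Q}$-divisor of degree $d\ge1$ on $\PP^N$, with all coefficients less than one, is generated in degrees at most $d-1$. In characteristic $p$ the corresponding test ideal is generated in degrees at most $d$~\cite{BMS08}, but the extra degree cannot be saved.

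\begin{example}\label{ex:testideal}
Let $\kk$ have characteristic $p$, let $d\ge 2$, and set $F=x_2^{pd}+x_0^{p-1}x_1^{pd-p+1}$. This form is squarefree, since it is prime to $\partial F/\partial x_1$. Its $p$th root is
\[
F^{1/p}=x_2^d+x_0^{(p-1)/p}x_1^{1/p}\cdot x_1^{d-1}.
\]
The test ideal of $F^{1/p}$ is therefore $(x_2^d,x_1^{d-1})$, which has a minimal generator of degree $d$.
\end{example}

In this paper we give an argument that needs no vanishing theorem. It proves~\eqref{eq:BHM} in characteristic $p$ up to an error of $\lceil r/p\rceil$ in the symbolic exponent. This error does not depend on the ideal, on $h$ or $s$, or on the number of variables.

\begin{theorem}\label{t:main}
Let $\kk$ be a perfect field of characteristic $p>0$, and let $I\subset S$ be a homogeneous radical ideal of big height $h\ge2$. For all $r,s\ge 1$,
\begin{enumerate}
\item $I^{((h+s-1)r+\lceil r/p\rceil)}\subseteq \m^r(I^{(s)})^r$, and
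\item $I^{((h+s-1)r)}\subseteq \m^{r-\varepsilon}(I^{(s)})^r$, where
\[
\varepsilon=\min\left\{\left\lfloor\frac{r-1}{h}\right\rfloor,\ \left\lfloor\frac{r(\walpha(I)-1)}{p}\right\rfloor\right\}.
\]
\end{enumerate}
In particular, \eqref{eq:BHM} holds if $r\le h$ or if $p>r(\walpha(I)-1)$.
\end{theorem}

The same bounds hold for fat points (Corollary~\ref{c:plane}). In addition, \eqref{eq:BHM} holds for all $r$ and $p$ in every degree in which its left side contains a squarefree form (Corollary~\ref{c:squarefree}). We are not able to remove the error terms in general. Thus the question of Bisui, H\`a, and Mahato, and the planar case of~\eqref{eq:HH} in characteristic $p$, remain open outside these ranges.

The proof takes place in the perfection of $S$, where forms have approximate $r$th roots. If a form violates~\eqref{eq:BHM}, then its root $f$ involves a minimal generator of $I^{(s)}$ with a coefficient $u$ of degree less than one. Our main observation is that the quotient $\phi=f/u$ is rigid: it does not change when $f$ is replaced by another element with the required vanishing and nearly the same degree. We then construct replacements for $f$ that would change $\phi$.

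Section~\ref{s:roots} collects the facts that we need about Frobenius roots. In Section~\ref{s:rigidity} we prove the rigidity statement and derive two restrictions from it. Section~\ref{s:containments} returns from roots to forms and contains the proofs of the main results.

\section{Frobenius roots and orders of vanishing}\label{s:roots}

Until the end of the proof of Theorem~\ref{t:general}, the field $\kk$ is algebraically closed of characteristic $p>0$, and $N\ge1$. The letters $q$ and $Q$ always denote powers of $p$.

\begin{notation}\label{n:perfection}
Let $B=\bigcup_q S^{1/q}$ be the perfection of $S$, graded by $\ZZ[1/p]$. It is a free $S$-module on the monomials whose exponents all lie in $[0,1)$. The ideal $\m B$ contains no nonzero homogeneous element of degree less than one.

A quotient of nonzero homogeneous elements of $B$ factors, uniquely up to scalars, as $\prod_j C_j^{e_j}$. Here the $C_j$ are pairwise nonproportional irreducible forms in $S$, and the $e_j$ are nonzero elements of $\ZZ[1/p]$. We call the $e_j$ the \emph{exponents} of the quotient. It lies in $B$ exactly when no exponent is negative.

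For a nonzero prime $P\subset S$, let $v_P$ be the order valuation of the regular local ring $S_P$, so that $P^{(a)}=\{F\in S: v_P(F)\ge a\}$. We extend $v_P$ to $B$ by setting $v_P(F^{1/q})=v_P(F)/q$.
\end{notation}

The first lemma is the pigeonhole argument of Hochster and Huneke~\cite{HoHu02}, stated for roots.

\begin{lemma}\label{l:pigeonhole}
Let $P$ be a nonzero prime of height at most $h$, and let $a\ge1$. If $f\in B$ and $v_P(f)\ge a+h-1$, then $f\in P^{(a)}B$.
\end{lemma}
\begin{proof}
Write $f=F^{1/q}$ with $F\in S$. The ideal $PS_P$ is generated by some elements $y_1,\ldots,y_h$, and $F$ is an $S_P$-linear combination of monomials $\prod y_j^{k_j}$ of degree $q(a+h-1)$. Each such monomial satisfies
\[
\sum_j\left\lfloor \frac{k_j}{q}\right\rfloor\ge\frac{q(a+h-1)-h(q-1)}{q}>a-1.
\]
Hence $F\in (P^{(a)})^{[q]}S_P$. Frobenius is flat, so $(P^{(a)})^{[q]}$ is $P$-primary and therefore contains $F$. Now take $q$th roots.
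\end{proof}

Like H\`a and Sivakumar~\cite{HS26}, we will combine Frobenius roots with differentiation. The substitution $x_j\mapsto x_j+t$ extends uniquely to a homomorphism from $B$ to the perfection of $S[t]$. Write the image of $f$ as $\sum_b D_j^b(f)t^b$, where $b$ runs over the nonnegative elements of $\ZZ[1/p]$. For $F\in S$ and integers $b$, the elements $D_j^b(F)$ are the usual Hasse derivatives. In general,
\begin{equation}\label{eq:hasse}
D_j^b(F^{1/q})=\begin{cases}\bigl(D_j^{bq}(F)\bigr)^{1/q}&\text{if } bq\in\ZZ,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The operator $D_j^b$ is homogeneous of degree $-b$.

\begin{lemma}\label{l:derivatives}
Let $P\subset S$ be a nonzero prime and let $f\in B$.
\begin{enumerate}
\item We have $v_P(D_j^b f)\ge v_P(f)-b$.
\item If $f$ is nonzero and homogeneous, then $v_P(f)\le\deg f$.
\item Let $D=D_j^{1/Q}$. Then $D(Af)=A\,Df+f\,DA$ for all $A\in S^{1/Q}$, and $D$ acts on $S^{1/Q}$ as the partial derivative with respect to $x_j^{1/Q}$. If $Q>1$, then $D$ is $S$-linear.
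\end{enumerate}
\end{lemma}
\begin{proof}
A differential operator of order $k$ on $S$ extends to $S_P$ and carries $P^aS_P$ into $P^{a-k}S_P$. Together with~\eqref{eq:hasse}, this gives (1). If $f$ is nonzero and homogeneous, then some composition of operators $D_j^{b_j}$ with $\sum b_j=\deg f$ takes $f$ to a nonzero constant. So (2) follows from (1).

Substitution is multiplicative, so $D_j^b(Af)=\sum_{b'}D_j^{b'}(A)D_j^{b-b'}(f)$. If $A\in S^{1/Q}$, then $D_j^{b'}(A)=0$ for $0<b'<1/Q$ by~\eqref{eq:hasse}. This proves the product rule in (3). Equation~\eqref{eq:hasse} also identifies the action of $D$ on $S^{1/Q}$, and shows that $D$ kills $S$ when $Q>1$.
\end{proof}

We allow different orders of vanishing at different primes, both to cover fat points and for the sake of an induction.

\begin{notation}\label{n:J}
Fix an integer $h\ge2$. Let $P_1,\ldots,P_n$, with $n\ge1$, be pairwise incomparable nonzero homogeneous primes of height at most $h$, and let $a_1,\ldots,a_n$ be positive integers. Set
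\[
v_i=v_{P_i},\qquad \mu_i=a_i+h-1,\qquad J=\bigcap_{i=1}^nP_i^{(a_i)}.
\]
For an integer $d$, let $J_{<d}$ be the ideal generated by the forms in $J$ of degree less than $d$.
\end{notation}

\begin{definition}\label{d:exceptional}
A nonzero homogeneous element $f\in B$ is \emph{admissible} if $v_i(f)\ge\mu_i$ for all $i$. An admissible element $f$ is \emph{exceptional} if $f\notin J_{<d}B$, where $d=\lfloor\deg f\rfloor$.
\end{definition}

Extension to the free module $B$ commutes with finite intersections of ideals. So Lemma~\ref{l:pigeonhole} shows that every admissible element $f$ lies in $JB$, and hence in $J_{<d+1}B$ for $d=\lfloor\deg f\rfloor$. Lemma~\ref{l:derivatives}(2) shows that $d\ge h$.

\section{Rigidity of exceptional elements}\label{s:rigidity}

Let $f$ be exceptional, and put $d=\lfloor\deg f\rfloor$. Choose minimal homogeneous generators $g_1,\ldots,g_k$ of $J$, and write $f=\sum u_jg_j$ with $u_j\in B$ homogeneous of degree $\deg f-\deg g_j$. Since $f$ is exceptional, we may number the generators so that $\deg g_1=d$ and $u_1\ne0$.

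By minimality, there is an $S$-linear map $J\to S/\m$ taking $g_1$ to $1$ and the other generators to $0$. Tensoring with $B$ gives a $B$-linear map
\[
JB\cong J\otimes_SB\longrightarrow B/\m B
\]
of degree $-d$. In degrees less than one, $B/\m B$ agrees with $B$. Thus every homogeneous $f'\in JB$ of degree less than $d+1$ has a well-defined \emph{coefficient} $\lambda(f')\in B$ on $g_1$. We have $\lambda(f)=u_1\neq0$. For homogeneous $w\in B$,
\begin{equation}\label{eq:linear}
\lambda(wf')=w\lambda(f')\qquad\text{whenever }\deg w+\deg f'<d+1.
\end{equation}
If $Q>1$, then $D=D_j^{1/Q}$ is $S$-linear by Lemma~\ref{l:derivatives}(3). Hence $Df'\in JB$ and
\begin{equation}\label{eq:commute}
\lambda(Df')=D\lambda(f').
\end{equation}

The next proposition is the central step of the paper.

\begin{proposition}\label{p:rigidity}
With the notation above, put $\phi=f/\lambda(f)$. Then every admissible element $f'$ of degree less than $d+1$ satisfies
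\[
f'=\phi\,\lambda(f').
\]
In particular, $f$ and $f'$ have a common factor in $B$ of degree at least $d$.
\end{proposition}
\begin{proof}
Let $\delta=\max\{\deg f,\deg f'\}$, and choose $q$ so large that $\delta(1+1/q)<d+1$. We join $f$ to $f'$ by the elements
\[
f_l=f^{1-l/q}(f')^{l/q},\qquad l=0,\ldots,q.
\]
Each $f_l$ is admissible, and so belongs to $JB$, and each has degree at most $\delta$. For $l<q$ we have
\[
f^{1/q}f_{l+1}=(f')^{1/q}f_l,
\]
and the degree of this element is less than $d+1$. By~\eqref{eq:linear},
\[
f^{1/q}\lambda(f_{l+1})=(f')^{1/q}\lambda(f_l).
\]
Dividing the second equation by the first shows that $\lambda(f_l)/f_l$ does not depend on $l$. Hence $\lambda(f')/f'=\lambda(f)/f$, as claimed.

It follows that the numerator of $\phi$, written in lowest terms, divides both $f$ and $f'$. Its degree is at least $\deg\phi=d$.
\end{proof}

We apply Proposition~\ref{p:rigidity} in two ways. In the first, we exchange a small power of $f$ for an element prime to $f$.

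\begin{lemma}\label{l:smallexponents}
Let $f$ be exceptional of degree $d+\theta$, where $d\in\ZZ$ and $0\le\theta<1$. Suppose that every exponent of $f$ is at most $W$, where $0<W\le1$. Then $\theta\ge1-W/h$.
\end{lemma}
\begin{proof}
Let $w_1<\cdots<w_m$ be the distinct exponents of $f$, and put $w_0=0$. Let $F_l\in S$ be the product of the irreducible forms that occur in $f$ with exponent at least $w_l$. Each $F_l$ is squarefree, and up to a scalar
\[
f=\prod_{l=1}^mF_l^{w_l-w_{l-1}}.
\]

Let $V_l$ be the vector space spanned by $F_l$ and the forms $x_a\,\partial F_l/\partial x_b$. We claim that no irreducible form $C$ divides every element of $V_l$. Such a form would divide $F_l$ and all its partial derivatives. Since $F_l$ is squarefree, $C$ would then divide its own partial derivatives. These would all vanish, and $C$ would be a $p$th power, which is absurd.

As $\kk$ is infinite, we may therefore choose a nonzero $G_l\in V_l$ that is prime to $f$. It satisfies $v_i(G_l)\ge v_i(F_l)-1$ for all $i$. Set $g=\prod_lG_l^{w_l-w_{l-1}}$. Then $g$ is prime to $f$ and has the same degree $\delta=d+\theta$. Since $v_i(f)\ge h$,
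\[
v_i(g)\ge v_i(f)-W\ge\frac{h-W}{h}\,v_i(f).
\]

Suppose that $\theta<1-W/h$. Choose $t,t'\in\ZZ[1/p]$ with
\[
\frac{\theta}{\delta}<t<1\qquad\text{and}\qquad t'\ge\frac{h}{h-W}\,t,
\]
and put $f'=f^{1-t}g^{t'}$. Then $v_i(f')\ge v_i(f)$ for all $i$, so $f'$ is admissible. By taking $t$ and $t'$ near their lower bounds, we can make $\deg f'=(1-t+t')\delta$ arbitrarily close to
\[
d+\frac{h\theta}{h-W},
\]
which is less than $d+1$. So we may assume that $\deg f'<d+1$. But the greatest common divisor of $f$ and $f'$ is $f^{1-t}$, and its degree is $(1-t)\delta<d$. This contradicts Proposition~\ref{p:rigidity}.
\end{proof}

As in the characteristic zero argument of~\cite{BHM26}, the integer parts of the exponents can be split off.

\begin{proposition}\label{p:fractional}
Let $f$ be exceptional of degree $d+\theta$, where $d\in\ZZ$ and $0\le\theta<1$. Suppose that the fractional part of every exponent of $f$ is at most $W$, where $0<W\le1$. Then $\theta\ge1-W/h$. In particular, no element of integer degree is exceptional.
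\end{proposition}
\begin{proof}
We induct on $d$, allowing $J$ to vary while $h$ stays fixed. If every exponent of $f$ is less than one, then Lemma~\ref{l:smallexponents} applies. Otherwise $f=Cf_1$ for some irreducible form $C\in S$ and some $f_1\in B$.

Suppose first that $C\in J$. Since $f\notin J_{<d}B$, we must have $\deg C=d$, and so $\deg f_1=\theta<1$. By Lemma~\ref{l:derivatives}(2), the integer $v_i(C)=v_i(f)-v_i(f_1)$ is greater than $\mu_i-1$. Thus $C$ is admissible. It is exceptional, because its multiple $f$ is not in $J_{<d}B$. Lemma~\ref{l:smallexponents}, applied to $C$ with $W=1$, now gives $0\ge1-1/h$. This is impossible since $h\ge2$.

Hence $C\notin J$, and the ideal
\[
J'=J:C=\bigcap_{i\,:\,a_i>v_i(C)}P_i^{(a_i-v_i(C))}
\]
again has the form described in Notation~\ref{n:J}. The element $f_1$ is admissible for $J'$ and has degree $d'+\theta$, where $d'=d-\deg C$. It is exceptional for $J'$, since $C\cdot J'_{<d'}\subseteq J_{<d}$. The fractional parts of its exponents are still at most $W$, so $\theta\ge1-W/h$ by induction.

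The last assertion is the case $W=1$.
\end{proof}

In the second application of rigidity, we replace $f$ by one of its derivatives. An operator of order at most $1/p$ suffices, and this is the source of the term $\lceil r/p\rceil$ in Theorem~\ref{t:main}.

\begin{proposition}\label{p:derivative}
Let $f$ be exceptional, and put $d=\lfloor\deg f\rfloor$. There is a power $Q\ge p$ of $p$ with the following property. If $w\in B$ is nonzero and homogeneous, and $v_i(wf)\ge\mu_i+1/Q$ for all $i$, then
\[
\deg(wf)\ge d+1+\frac1Q.
\]
\end{proposition}
\begin{proof}
Put $u=\lambda(f)$ and $\phi=f/u$, so that $\deg u<1$ and $\deg\phi=d$.

We first show that some exponent of $\phi$ is not an integer. Every exponent of $u$ is less than one, so every exponent of $\phi$ is greater than $-1$. If all of them were integers, then $\phi$ would be a form in $S$. The integers $v_i(\phi)=v_i(f)-v_i(u)$ would exceed $\mu_i-1$ by Lemma~\ref{l:derivatives}(2), so $\phi$ would be admissible. It would be exceptional because it divides $f$. This contradicts the last assertion of Proposition~\ref{p:fractional}.

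Let $Q\ge p$ be the least common denominator of the exponents of $\phi$, and write $\phi=A/A'$ with $A,A'\in S^{1/Q}$. By the choice of $Q$, the element $\phi$ is not a $p$th power in the fraction field of $S^{1/Q}$. Since $\kk$ is perfect, one of its partial derivatives is nonzero. That is, for some $j$ the operator $D=D_j^{1/Q}$ satisfies $A'\,DA\ne A\,DA'$. Applying $D$ to the equation $A'f=Au$ and using Lemma~\ref{l:derivatives}(3), we find that
\begin{equation}\label{eq:defect}
Df-\phi\,Du=u\cdot\frac{A'\,DA-A\,DA'}{(A')^2}\ne0.
\end{equation}
By~\eqref{eq:commute} we have $\lambda(Df)=Du$. In particular $Df\ne0$, since otherwise both terms on the left side of~\eqref{eq:defect} would vanish.

Now let $w$ be as in the statement, and suppose that $\deg(wf)<d+1+1/Q$. Then $w\,Df$ has degree less than $d+1$, and it is admissible by Lemma~\ref{l:derivatives}(1). Proposition~\ref{p:rigidity} and~\eqref{eq:linear} give
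\[
w\,Df=\phi\,\lambda(w\,Df)=\phi\,w\,Du,
\]
contradicting~\eqref{eq:defect}.
\end{proof}

\begin{corollary}\label{c:exceptional}
Let $f$ be exceptional of degree $d+\theta$, where $d\in\ZZ$ and $0\le\theta<1$. Then
\begin{enumerate}
\item $v_i(f)<\mu_i+1/p$ for some $i$, and
\item $1-\theta\le\bigl(\walpha(\sqrt J)-1\bigr)/p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $Q$ be as in Proposition~\ref{p:derivative}. Statement (1) follows by taking $w=1$.

For (2), let $G$ be a nonzero form of least degree in $(\sqrt J)^{(q)}=\bigcap_iP_i^{(q)}$, and put $\beta=(\deg G)/q$, so that $\beta\ge1$. The proposition applies to $w=G^{1/(qQ)}$ and gives $\theta+\beta/Q\ge1+1/Q$. Thus
\[
1-\theta\le\frac{\beta-1}{Q}\le\frac{\beta-1}{p}.
\]
As $q\to\infty$, the number $\beta$ tends to $\walpha(\sqrt J)$.
\end{proof}

\section{Containments of symbolic powers}\label{s:containments}

We now pass from roots back to forms. For a nonzero form $F\in S$ and an integer $r\ge1$, the elements
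\[
f_q=F^{\lceil q/r\rceil/q}\in B
\]
serve as approximate $r$th roots of $F$. The following lemma is the standard tight closure step from~\cite{HoHu02}.

\begin{lemma}\label{l:powers}
Let $K\subseteq S$ be a homogeneous ideal. If $f_q\in KB$ for infinitely many $q$, then $F\in K^r$.
\end{lemma}
\begin{proof}
Since $f_q^r$ divides $F^{1+r/q}$, we have $F\cdot F^{r/q}\in K^rB$ for infinitely many $q$. By flatness, $F^{r/q}\in(K^r:F)B$ for these $q$. When $q$ is large, $F^{r/q}$ has degree less than one and so is not in $\m B$. Therefore the homogeneous ideal $K^r:F$ is the unit ideal.
\end{proof}

All of our containments come from the next theorem, which restricts the forms that can fail to lie in $\m^rJ^r$.

\begin{theorem}\label{t:general}
In the setting of Notation~\ref{n:J}, let $F\in\bigcap_iP_i^{(r\mu_i)}$ be a form that does not belong to $\m^rJ^r$. Write $\deg F=r(d+1)-c$, where $d\in\ZZ$ and $1\le c\le r$. Then $F\in\m^{r-c}J^r$, and the following hold.
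\begin{enumerate}
\item For some $i$ we have $v_i(F)<r\mu_i+r/p$.
\item We have $c\le r\bigl(\walpha(\sqrt J)-1\bigr)/p$.
\item Some irreducible factor of $F$ has a multiplicity whose remainder modulo $r$ is at least $hc$. In particular, $c\le(r-1)/h$.
\end{enumerate}
\end{theorem}
\begin{proof}
The numbers $\lceil q/r\rceil/q$ are at least $1/r$ and tend to $1/r$. Hence each $f_q$ is admissible. For large $q$ its degree is $d+\theta_q$, where $0\le\theta_q<1$ and $\theta_q\to1-c/r$. So $f_q\in J_{<d+1}B$ for large $q$, and Lemma~\ref{l:powers} gives $F\in(J_{<d+1})^r$. This ideal is generated by forms in $J^r$ of degree at most $rd$. Since $\deg F=rd+(r-c)$, we obtain $F\in\m^{r-c}J^r$.

Suppose that $f_q\in J_{<d}B$ for infinitely many $q$. Then $F$ lies in $(J_{<d})^r$, which is generated by forms in $J^r$ of degree at most $r(d-1)$. This gives $F\in\m^rJ^r$, contrary to our hypothesis. So $f_q$ is exceptional for all large $q$.

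Statement (1) now follows from Corollary~\ref{c:exceptional}(1), because $v_i(F)\le r\,v_i(f_q)$. Statement (2) follows from Corollary~\ref{c:exceptional}(2) by letting $q\to\infty$.

For (3), let $\rho\le r-1$ be the largest remainder modulo $r$ of the multiplicity of an irreducible factor of $F$, and fix $W$ with $\rho/r<W\le1$. A factor of multiplicity $e$ in $F$ has exponent $e\lceil q/r\rceil/q$ in $f_q$. This exponent is at least $e/r$ and tends to $e/r$. So for large $q$, all exponents of $f_q$ have fractional part at most $W$, and Proposition~\ref{p:fractional} gives $1-\theta_q\le W/h$. Letting $q\to\infty$ and then $W\to\rho/r$, we get $hc\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\kk$ is perfect, the extension of $I$ to the algebraic closure of $\kk$ is radical of big height $h$, and its symbolic powers are the extensions of those of $I$. In particular the Waldschmidt constant is unchanged. Containments of ideals descend by faithful flatness, so we may assume that $\kk$ is algebraically closed.

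Let $P_1,\ldots,P_n$ be the minimal primes of $I$, and take every $a_i$ equal to $s$. Then $J=I^{(s)}$, $\sqrt J=I$, and $\mu_i=h+s-1$. A form in $I^{((h+s-1)r+\lceil r/p\rceil)}$ cannot satisfy conclusion (1) of Theorem~\ref{t:general}, so it lies in $\m^rJ^r$. This proves the first containment.

Now let $F\in I^{((h+s-1)r)}$ be a form. If $F\notin\m^rJ^r$, then Theorem~\ref{t:general} gives $F\in\m^{r-c}J^r$, and conclusions (2) and (3) give $c\le\varepsilon$. In either case $F\in\m^{r-\varepsilon}J^r$.
\end{proof}

\begin{corollary}\label{c:squarefree}
In the setting of Theorem~\ref{t:main}, suppose that $I^{((h+s-1)r)}$ contains a squarefree form of degree $e$. Then every form of degree $e$ in $I^{((h+s-1)r)}$ belongs to $\m^r(I^{(s)})^r$.
\end{corollary}
\begin{proof}
As before, we may assume that $\kk$ is algebraically closed. The squarefree forms are a nonempty Zariski open subset of the degree $e$ part of $I^{((h+s-1)r)}$, so they span it. No squarefree form satisfies conclusion (3) of Theorem~\ref{t:general}, because $hc\ge2$.
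\end{proof}

We finish with the planar case of the Harbourne--Huneke conjecture. Here no assumption on the field is needed beyond its characteristic.

\begin{corollary}\label{c:plane}
Let $\kk$ be any field of characteristic $p>0$, and let $I=\bigcap_{i=1}^nP_i^{a_i}$ be an ideal of fat points supported at $n$ distinct $\kk$-rational points of $\PP^2$. For all $r\ge1$,
\[
I^{(2r+\lceil r/p\rceil)}\subseteq\m^rI^r\qquad\text{and}\qquad I^{(2r)}\subseteq\m^{r-\varepsilon}I^r,
\]
where $\varepsilon=\min\{\lfloor(r-1)/2\rfloor,\lfloor r(\sqrt n-1)/p\rfloor\}$. In particular, $I^{(2r)}\subseteq\m^{\lfloor r/2\rfloor+1}I^r$ for all $r$, and $I^{(2r)}\subseteq\m^rI^r$ if $r\le2$ or $p>r(\sqrt n-1)$.
\end{corollary}
\begin{proof}
We have $I^{(m)}=\bigcap_iP_i^{ma_i}$, and these ideals commute with field extension. So we may assume that $\kk$ is algebraically closed. Take $h=2$ and $J=I$ in Notation~\ref{n:J}. Since $\mu_i=a_i+1\le2a_i$, we have
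\[
I^{(2r+k)}\subseteq\bigcap_iP_i^{(r\mu_i+k)}\qquad\text{for all }k\ge0.
\]
Vanishing to order $m$ at $n$ points of the plane imposes at most $n\binom{m+1}{2}$ linear conditions, so $\walpha(\sqrt I)\le\sqrt n$. Both containments now follow from Theorem~\ref{t:general}, exactly as in the proof of Theorem~\ref{t:main}.
\end{proof}

\begin{remark}\label{r:remaining}
In big height two, the exponent of $\m$ in~\eqref{eq:BHM} is the largest possible: for $I=(x_0,x_1)$, the form $x_0^{2r}$ lies in $I^{(2r)}$ but not in $\m^{r+1}I^r$. On the other hand, we know of no example in which the error terms in Theorem~\ref{t:main} are needed. The term $\lceil r/p\rceil$ enters at just one point of the argument. In the proof of Proposition~\ref{p:derivative}, the derivative $Df$ always lies in $JB$, but its orders of vanishing may fall short of admissibility by $1/Q$. In that case Lemma~\ref{l:pigeonhole} no longer places the intermediate elements $f^{1-l/q}(Df)^{l/q}$ in $JB$.
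\end{remark}

\begin{thebibliography}{BGHN22}

\bibitem[BGHN22]{BGHN22}
S.~Bisui, E.~Grifo, H.~T. H\`a, and T.~T. Nguy\~{\^e}n, \emph{Demailly's conjecture and the containment problem}, J. Pure Appl. Algebra \textbf{226} (2022), Paper No. 106863.

\bibitem[BHM26]{BHM26}
S.~Bisui, T.~H. H\`a, and D.~Mahato, \emph{Stable Harbourne conjecture and expected resurgence}, arXiv:2612.03012, 2026.

\bibitem[BMS08]{BMS08}
M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[CEHH17]{CEHH17}
S.~M. Cooper, R.~J.~D. Embree, H.~T. H\`a, and A.~H. Hoefel, \emph{Symbolic powers of monomial ideals}, Proc. Edinb. Math. Soc. (2) \textbf{60} (2017), 39--55.

\bibitem[DH26]{DH26}
T.~H. Dinh and T.~H. H\`a, \emph{Frobenius dilation of Hilbert functions, Demailly's conjecture, and varieties of powers}, arXiv:2609.06767, 2026.

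\bibitem[ELS01]{ELS01}
L.~Ein, R.~Lazarsfeld, and K.~E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

\bibitem[EV83]{EV83}
H.~Esnault and E.~Viehweg, \emph{Sur une minoration du degr\'e d'hypersurfaces s'annulant en certains points}, Math. Ann. \textbf{263} (1983), 75--86.

\bibitem[HS26]{HS26}
T.~H. H\`a and A.~Sivakumar, \emph{Polynomial interpolation and the Waldschmidt constant of points in projective space}, arXiv:2608.16040, 2026.

\bibitem[HaHu13]{HaHu13}
B.~Harbourne and C.~Huneke, \emph{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 247--266.

\bibitem[HoHu02]{HoHu02}
M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem[HoHu07]{HoHu07}
M.~Hochster and C.~Huneke, \emph{Fine behavior of symbolic powers of ideals}, Illinois J. Math. \textbf{51} (2007), 171--183.

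\bibitem[M26]{M26}
G.~Malara, \emph{From Demailly's inequality to Harbourne--Huneke containments for general points}, arXiv:2610.08335, 2026.

\bibitem[PS26]{PS26}
P.~Pokora and T.~Szemberg, \emph{Demailly's inequality for finite sets of points in positive characteristic}, arXiv:2609.16337, 2026.

\bibitem[TY08]{TY08}
S.~Takagi and K.~Yoshida, \emph{Generalized test ideals and symbolic powers}, Michigan Math. J. \textbf{57} (2008), 711--724.

\end{thebibliography}

\end{document}
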